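\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\DD}{{\cal D}}
\newcommand{\sR}{{\sf R}}
\newcommand{\sG}{{\sf G}}
\newcommand{\sW}{{\sf W}}
\newcommand{\vp}{\varphi}
\newcommand{\bvp}{\bar\varphi}
\newcommand{\bl}{\bar\lambda}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Area}{{\rm Area}}

\title{On the K\"ahler class of four-dimensional superconformal manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the Zamolodchikov area of a compact holomorphic curve of 4d ${\cal N}=1$ superconformal field theories is $48\pi(9\kappa_{RR}-\kappa_0)$. Here $\kappa_{RR}$ and $\kappa_0$ are the 't Hooft anomalies that mix the space of couplings with the R-symmetry and with gravity. The derivation uses the consistency condition for the super-Weyl anomaly. It extends a result previously known for ${\cal N}=2$ theories and gives exact volumes of compact conformal manifolds in terms of R-charges. As an application we show that ${\cal N}=1$ conformal manifolds need not be K\"ahler-Hodge. We construct weakly coupled gauge theories whose conformal manifold is a smooth $\CP^1\times\CP^1$ with an irrational ratio of areas. The K\"ahler-Hodge property holds for Lagrangian families with rational R-charges, with a unit of area that does not involve the central charge.
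\end{abstract}

\section{Introduction}

In this paper we compute the periods of the Zamolodchikov K\"ahler form $\omega$ on the conformal manifold ${\cal M}$ of a 4d ${\cal N}=1$ superconformal field theory (SCFT).

Niarchos and Papadodimas \cite{NP} showed that conformal perturbation theory gives the supercharges a connection with curvature
\be
\label{np}
F_{i\bar j}=-\frac{1}{768\,c}\,G_{i\bar j}~,
\ee
where $G_{i\bar j}$ is the Zamolodchikov metric and $c$ the central charge. They regarded this as a connection on a line bundle ${\cal L}$ over ${\cal M}$. They concluded that ${\cal M}$ is K\"ahler-Hodge, and that areas and volumes of smooth compact cycles are quantized in units set by $c$. The integers were left undetermined. We determine these numbers and find that in general they are not integers.

Let $C$ be a compact holomorphic curve of SCFTs. When the couplings depend on spacetime, the anomaly polynomial $I_6$ has a component along $C$,
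\be
\label{kappas}
\int_C I_6=\frac{\kappa_{RR}}{2}\,c_1(R)^2-\frac{\kappa_0}{24}\,p_1~.
\ee
Our main result, in the normalization of \cite{NP}, is
\be
\label{main}
\Area(C)=\int_C\omega=48\pi\,\big(9\kappa_{RR}-\kappa_0\big)~.
\ee
The right side can be evaluated by anomaly matching. Suppose the family has a Lagrangian description in which the chiral multiplet $X_I$ has gauge representation ${\bf r}_I$, superconformal R-charge $r_I$, and takes values in a line bundle $E_I$ over $C$. Then
\be
\label{lagr}
\Area(C)=48\pi\sum_I\dim{\bf r}_I\,\big[9(r_I-1)^2-1\big]\deg E_I
=512\pi\sum_I\frac{\partial a_{\rm trial}}{\partial r_I}\,\deg E_I~.
\ee
The gradient of the trial $a$-function vanishes along flavor symmetries. Along broken symmetries it gives the K\"ahler class.

Since R-charges can be irrational, the periods of $\omega$ need not be commensurate. We exhibit an infinite sequence of arbitrarily weakly coupled gauge theories with ${\cal M}=\CP^1\times\CP^1$ for which the ratio of the two areas is irrational. These manifolds have no singular points and no enhanced symmetry. No multiple of $\omega$ is integral, so the global conclusion of \cite{NP} fails in four dimensions. Their local formula \eqref{np} is unaffected. The resolution is that ${\cal L}$ is in general only a twisted line bundle.

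The closest earlier result is due to Tachikawa and Yonekura \cite{TY}, who related the K\"ahler class of 4d ${\cal N}=2$ theories to anomalies in the space of couplings (see also \cite{STY}). They used the ${\cal N}=2$ anomaly of \cite{GHKSST}, which contains the K\"ahler potential explicitly. With ${\cal N}=1$ supersymmetry the K\"ahler potential is not available in this way, and the sphere partition function is ambiguous by an arbitrary function \cite{GGK}. We recover the result of \cite{TY} as a check of \eqref{main}.

The ${\cal N}=1$ super-Weyl anomaly with local couplings was studied in \cite{AK,Kuz}. In particular, \cite{AK} derived the K\"ahler property and $a$-maximization from its consistency conditions. The combination $9\kappa_{RR}-\kappa_0$, and the idea of fixing it with free fields, go back to Intriligator and Wecht \cite{IW}. That the Lagrange multipliers of $a$-maximization behave like squared couplings was observed by Kutasov \cite{Kut}. Parametrically small compact conformal manifolds were constructed in \cite{BN}, and in three dimensions in \cite{CY}. Their size is already hard to reconcile with quantization in units of the central charge. To our knowledge the ${\cal N}=1$ formula \eqref{main} and the examples with incommensurate periods are new.

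Our derivation assumes the standard locality properties of the generating functional listed in section \ref{sugra}. The examples are controlled in perturbation theory. We do not treat three dimensions, or curves that pass through weak-coupling cusps or singular points of ${\cal M}$.

Section \ref{setup} sets up the coupling to supergravity and defines the anomalies. Section \ref{class} derives \eqref{main}, and section \ref{exact} applies it to areas and volumes. Section \ref{example} presents the conformal manifolds that are not K\"ahler-Hodge. Two appendices contain technical details.

\section{Background and setup}
\label{setup}

\subsection{Marginal deformations}

By a curve of SCFTs we mean a compact Riemann surface $C$ mapped holomorphically into the smooth part of ${\cal M}$. We allow the constant map. With a local coordinate $\lambda$ on $C$, our conventions are
\be
\label{conv}
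\delta S=\frac{\delta\lambda}{(2\pi)^2}\int d^4x\,{\cal O}+{\rm c.c.}~,\qquad
\langle{\cal O}(x)\bar{\cal O}(0)\rangle=\frac{G}{|x|^8}~,\qquad
\omega=iG\,d\lambda\wedge d\bl~.
\ee
The operator ${\cal O}$ is the F-term of a chiral primary of dimension 3. If $H_2({\cal M},\mathbb R)$ is spanned by holomorphic curves, their areas determine the class $[\omega]$. This holds for all the examples below.

\subsection{Coupling to supergravity}
\label{sugra}

We couple the family to old minimal supergravity and promote $\lambda$ to a background chiral superfield of weight zero. We use the formalism of \cite{BK}. The curvature superfields, with their dimensions and R-charges $(\Delta,r)$, are
\be
\sR:\ (1,2)~,\qquad \sG_{\alpha\dot\alpha}:\ (1,0)~,\qquad \sW_{\alpha\beta\gamma}:\ (\tfrac32,1)~,
\ee
and their conjugates. They obey $\bar\DD^{\dot\alpha}\sG_{\alpha\dot\alpha}=\DD_\alpha\sR$. The derivatives $\DD_\alpha$ and $\bar\DD_{\dot\alpha}$ have $(\Delta,r)=(\frac12,-1)$ and $(\frac12,1)$. We write $\int E$ and $\int{\cal E}$ for full and chiral superspace integrals.

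Super-Weyl transformations have a chiral parameter $\Sigma$, and
\be
\label{dG}
\delta_\Sigma\sG_{\alpha\dot\alpha}=\tfrac12(\Sigma+\bar\Sigma)\,\sG_{\alpha\dot\alpha}+i\DD_{\alpha\dot\alpha}(\Sigma-\bar\Sigma)~.
\ee
The real part of the lowest component $\Sigma|$ generates Weyl rescalings. Its imaginary part generates R-rotations, with a parameter that we call $\vartheta$. The component $\sG_a|$ is proportional to the R-symmetry gauge field $A_a$, and we put $F_R=dA$.

We make two assumptions, which are the ${\cal N}=1$ versions of those in \cite{GHKSST,TY}.
\begin{itemize}
\item[(i)] On each small patch $U\subset C$ there is a generating functional $\Gamma_U$ invariant under diffeomorphisms, local Lorentz transformations and local supersymmetry. Its super-Weyl variation is
\be
\label{anom}
\delta_\Sigma\Gamma_U=\int{\cal E}\,\Sigma\,T_U+{\rm c.c.}~,
\ee
where $T_U$ is a local chiral superfield built from the backgrounds, with $(\Delta,r)=(3,2)$.
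\item[(ii)] On overlaps, $\Gamma_U-\Gamma_V$ is a real local supersymmetric functional invariant under constant $\Sigma$. Such functionals are superspace integrals \cite{Brandt},
\be
\label{trans}
\Gamma_U-\Gamma_V=\int E\,X_{UV}+\Big(\int{\cal E}\,h_{UV}(\lambda)\,\sW^2+{\rm c.c.}\Big)~,
\ee
with $h_{UV}$ holomorphic.
\end{itemize}
The supergravity fields, and hence the supercharges, are the same in all patches.

By a \emph{bosonic background} we mean one in which only the metric, $A_a$ and the lowest components of the sources are nonzero. On such a background, if $\Sigma$ has only a lowest component,
\be
\int{\cal E}\,\Sigma\,T=\int d^4x\sqrt g\;\Sigma|\;[T]~,\qquad [T]=-\tfrac14\DD^2T|~.
\ee

\subsection{Anomalies in the space of couplings}
\label{cech}

The coefficients in \eqref{kappas} are defined by descent \cite{TY,CFLS}. On bosonic backgrounds the relevant terms are
\be
\label{descent}
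\delta_\vartheta\Gamma_U\supset\int\vartheta\,\rho_U\wedge F_R~,\qquad
\Gamma_U-\Gamma_V\supset\int a_{UV}\wedge A\wedge F_R+\int f_{UV}\,p_1~.
\ee
Here $\rho_U$, $a_{UV}$ and $f_{UV}$ are a two-form, a one-form and a function on $C$, pulled back to spacetime. A term $s(\lambda,\bl)F_R\wedge F_R$ is included in $a_{UV}$ after integration by parts.

The pairs $(\rho_U,a_{UV})$ and $(0,df_{UV})$ are \v Cech--de Rham two-cocycles on $C$. Up to fixed normalizations their periods are $\kappa_{RR}$ and $\kappa_0$. Local counterterms change these cocycles by coboundaries, so the periods are scheme independent and are matched along renormalization group flows. By the index theorem, a left-handed fermion of R-charge $q$ valued in a line bundle of degree $n$ contributes
\be
\label{index}
\kappa_{RR}=q^2n~,\qquad\kappa_0=n~.
\ee

\section{The K\"ahler class}
\label{class}

We first show that $\kappa_{RR}$, $\kappa_0$ and $\Area(C)$ obey a universal linear relation. We then fix its two coefficients in simple examples.

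\subsection{Choice of scheme}
\label{scheme}

Expand around a constant coupling, $\lambda\to\lambda+\vp$, with $\vp$ chiral. Let $T_{10}$, $T_{01}$ and $T_{11}$ be the terms of $T_U$ proportional to $\vp$, $\bvp$ and $\vp\bvp$.

In appendix \ref{appscheme} we show that D-term counterterms can be added to the $\Gamma_U$ so that the part of \eqref{trans} linear in the fluctuations is
\be
\label{canon}
\int{\cal E}\,\vp\,h_{UV}'(\lambda)\,\sW^2+{\rm c.c.}
\ee
We work in this scheme. It has two consequences.

First, \eqref{canon} is super-Weyl invariant. Therefore $T_{10}\,d\lambda$ and $T_{01}\,d\bl$ agree on overlaps and are global one-forms on $C$.

Second, $a_{UV}$ and $df_{UV}$ can be read off from the coefficients of $\vp\,F_R\wedge F_R$ and $\vp\,p_1$ in \eqref{canon}. These two densities occur in $[\sW^2]$ in a fixed ratio, and the coefficient of $p_1$ is nonzero. Hence $a_{UV}$ is a universal multiple of $df_{UV}$. It is closed, so $\rho_U$ is a global form $\rho$, and
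\be
\label{step1}
\kappa_{RR}=\alpha\int_C\rho+\nu\,\kappa_0
\ee
with theory-independent constants $\alpha$ and $\nu$. It remains to relate $\int_C\rho$ to the area.

\subsection{A property of bilinear anomalies}

Consider local chiral superfields $T(\vp,\bvp)$ with $(\Delta,r)=(3,2)$ that are linear in $\vp$ and in $\bvp$. They form a finite-dimensional complex vector space. On bosonic backgrounds define $I(T)=\int\sqrt g\,[T]$. We need two linear functionals of $T$:
\begin{itemize}
\item $\ell(T)$ is defined by $I(T)=\ell(T)\int\Box\vp\,\Box\bvp$ in flat space with $A=0$.
\item $k(T)$ is the coefficient of $\epsilon^{abcd}(F_R)_{ab}\,\partial_c\vp\,\partial_d\bvp$ in the density $[T]$.
\end{itemize}
Let ${\cal Z}$ be the subspace on which $I(T)$ is Weyl invariant for $A=0$.

\medskip
\noindent{\bf Lemma.} \emph{If $T\in{\cal Z}$ obeys $T(\vp,1)=T(1,\bvp)=0$ and $\ell(T)=0$, then $k(T)=0$.}
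\medskip

The conditions $T(\vp,1)=T(1,\bvp)=0$ say that $\vp$ and $\bvp$ appear only differentiated. We prove the lemma in two steps.

\medskip
\noindent{\it Terms without curvature}
\medskip

Derivatives of $\vp$ have $r\leq0$ and derivatives of $\bvp$ have $r\leq2$. To reach $r=2$ without curvature, $\bvp$ must appear through $\bar D^2\bvp$ and $\vp$ must carry no spinor derivative. At dimension 3 this leaves
\be
\label{flat}
T_{\rm flat}=a_1\,\partial^a\vp\;\partial_a\bar D^2\bvp+a_2\,\Box\vp\;\bar D^2\bvp~.
\ee
Integration by parts shows that $\ell(T)$ is a nonzero multiple of $a_2-a_1$. Thus $a_1=a_2$.

Now consider the functional
\be
S_*=\int E\;\sG^{\alpha\dot\alpha}\,\DD_\alpha\vp\,\bar\DD_{\dot\alpha}\bvp~,
\ee
and let $\int{\cal E}\,\Sigma\,T_*$ be the part of $\delta_\Sigma S_*$ that depends on $\Sigma$. The homogeneous terms in the variation cancel, and only the last term of \eqref{dG} contributes. So $T_*$ contains only differentiated $\vp$ and $\bvp$, and it has three further properties.
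\begin{enumerate}
\item Its flat part is a nonzero multiple of $\bar D^2\partial^{\alpha\dot\alpha}(D_\alpha\vp\,\bar D_{\dot\alpha}\bvp)\propto\partial^a(\partial_a\vp\,\bar D^2\bvp)$. This is \eqref{flat} with $a_1=a_2\neq0$.
\item $I(T_*)=0$ on every background, because $S_*$ is invariant under constant $\Sigma$.
\item $k(T_*)=0$. On bosonic backgrounds, $S_*$ is a dimension-four functional in which $\vp$ and $\bvp$ are differentiated. The only possible term with an $\epsilon$ tensor is $\int F_R\wedge d\vp\wedge d\bvp$. It is invariant under Weyl and R transformations, so the variation of $S_*$ has no $\epsilon$ term.
\end{enumerate}
We may therefore subtract a multiple of $T_*$ from $T$ without changing $k(T)$ or the hypotheses. From now on every term of $T$ contains a curvature superfield.

\medskip
\noindent{\it Terms with curvature}
\medskip

We need $k(T)$ and the value of $[T]$ at $A=0$. Both come from terms of $[T]$ in which a dimension-two component of the curvature multiplies $\partial_a\vp\,\partial_b\bvp$. These terms are of first order in the curvature, so we may use the flat algebra of derivatives.

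Acting with $\DD_\alpha$ on a derivative of $\vp$ never produces $\DD_a\vp$. The factor containing $\vp$ in $T$ must therefore be $\DD_a\vp$ itself. The factor containing $\bvp$ must be $\DD_b\bvp$ or $\bar\DD_{\dot\beta}\bvp$. The remaining factor then has $(\Delta,r)=(1,2)$ or $(\frac32,1)$, respectively. The superfield $\sW_{\alpha\beta\gamma}$ is excluded by Lorentz invariance, and we are left with
\be
\label{three}
t_1\,\sR\,\DD^a\vp\,\DD_a\bvp
+t_2\,\DD^\alpha\sR\;\DD_{\alpha\dot\alpha}\vp\,\bar\DD^{\dot\alpha}\bvp
+t_3\,\bar\DD^{(\dot\alpha}\sG^{\alpha\dot\beta)}\,\DD_{\alpha\dot\alpha}\vp\,\bar\DD_{\dot\beta}\bvp~.
\ee
The first two terms contribute multiples of $\DD^2\sR|\,\partial^a\vp\,\partial_a\bvp$, which has no $\epsilon$ term. Hence $k(T)$ is proportional to $t_3$.

The third term contributes a nonzero multiple of
\be
t_3\,\DD^\beta\bar\DD^{(\dot\alpha}\sG^{\alpha\dot\beta)}|\;\partial_{\alpha\dot\alpha}\vp\,\partial_{\beta\dot\beta}\bvp~.
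\ee
At $A=0$, the part of this component of $\sG$ symmetric in $\alpha,\beta$ is a nonzero multiple of the traceless Ricci tensor $S^{ab}$, and the antisymmetric part vanishes \cite{BK}. Writing ${\cal R}$ for the scalar curvature, we obtain
\be
\label{ricci}
I(T)=\int\sqrt g\,\big(\beta\,t_3\,S^{ab}+t\,{\cal R}\,g^{ab}\big)\,\partial_a\vp\,\partial_b\bvp~,\qquad\beta\neq0~,
\ee
for some constant $t$.

This functional vanishes in flat space and is Weyl invariant. It therefore vanishes for every Weyl rescaling of the flat metric and all $\vp,\bvp$. The tensor in parentheses must then vanish for these metrics. Since $S^{ab}$ is nonzero for some of them, $t_3=0$. Thus $k(T)=0$, which proves the lemma.

\subsection{Proof of the linear relation}

A linear functional that vanishes on the kernel of a linear map factors through that map. The lemma therefore provides a constant $\zeta$ and linear functionals $w,\tilde w$ such that
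\be
\label{factor}
k(T)=\zeta\,\ell(T)+w\big(T(\vp,1)\big)+\tilde w\big(T(1,\bvp)\big)\qquad\text{for all }T\in{\cal Z}~.
\ee
They are chosen once, with no reference to any SCFT. We apply \eqref{factor} to $T_{11}$, using three facts.

First, $T_{11}\in{\cal Z}$. The anomaly \eqref{anom} is invariant under a transformation with constant parameter $\Sigma_0$. The Wess--Zumino condition $[\delta_{\Sigma_0},\delta_\Sigma]\Gamma_U=0$, for arbitrary complex $\Sigma_0$, then says that $\int{\cal E}\,T_U$ is super-Weyl invariant.

Second, $\ell(T_{11})$ is a universal real multiple of $G$. A constant imaginary $\Sigma$ is an R-rotation, which preserves the flat-space two-point function, so $\ell$ is real. A constant real $\Sigma$ is a dilatation, so $\ell$ is proportional to the coefficient of the logarithm in the Fourier transform of $G/|x|^8$.

Third, a constant fluctuation is a shift of the base point. Hence $T_{11}(\vp,1)=\partial_{\bl}T_{10}$ and $T_{11}(1,\bvp)=\partial_\lambda T_{01}$.

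Equation \eqref{factor} now becomes
\be
\label{exactform}
k(T_{11})\,d\lambda\wedge d\bl=\zeta\,\ell(T_{11})\,d\lambda\wedge d\bl+d\big(\tilde w(T_{01})\,d\bl-w(T_{10})\,d\lambda\big)~.
\ee
By section \ref{scheme} the one-form in parentheses is globally defined, so it drops out on integration over $C$. Comparing \eqref{anom} with \eqref{descent}, we see that $\rho$ is $i\,d\lambda\wedge d\bl$ times a fixed real-linear function of $k(T_{11})$. Therefore $\int_C\rho$ is a universal multiple of $\Area(C)$. With \eqref{step1} this gives
\be
\label{linear}
\kappa_{RR}=\mu\,\Area(C)+\nu\,\kappa_0~,
\ee
where $\mu$ and $\nu$ are the same for all theories.

\subsection{The two constants}
\label{constants}

Take a free chiral multiplet valued in a Hermitian line bundle of degree $n$. No marginal coupling varies, so the area is zero. The fermion has R-charge $-\frac13$, and \eqref{index} gives $\kappa_{RR}=n/9$ and $\kappa_0=n$. Thus $\nu=\frac19$.

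To find $\mu$ we use the families of Buican and Nishinaka \cite{BN}. They couple a free chiral multiplet $\Phi$ to two operators of dimension $2-\epsilon$ in an Argyres--Douglas theory,
\be
\label{bn}
W=\Phi\,\big(\lambda^0{\cal O}_0+\lambda^1{\cal O}_1\big)~.
\ee
The fixed points form a $\CP^1$ with homogeneous coordinates $\lambda^a$. There is a sequence of such theories with $\epsilon\to0$, in which conformal perturbation theory becomes exact.

Let $\Phi$ have dimension $1+\gamma$ at the fixed point, so that $r_\Phi=\frac23(1+\gamma)$. The $\lambda^a$ are sections of ${\cal O}(1)$. We can therefore define the family globally by taking $\Phi$ in ${\cal O}(-1)$ and leaving the other sector untwisted. Then $\kappa_{RR}=-(r_\Phi-1)^2$ and $\kappa_0=-1$, so
\be
\label{bnanom}
9\kappa_{RR}-\kappa_0=4\gamma(1-\gamma)~.
\ee

We now compute the area directly. Normalize the operators $\Phi{\cal O}_a$ to have unit two-point function. At leading order $\gamma=4\pi^4|\lambda|^2$ \cite{GKSTW,BN}. The F-terms have two-point function $\Box|x|^{-6}=24|x|^{-8}$. By \eqref{conv}, the metric on variations orthogonal to $\lambda$ is $24(2\pi)^4|\delta\lambda|^2$. The quotient of the sphere of fixed $|\lambda|$ by $U(1)$ has area $2\pi|\lambda|^2$ with respect to $i\sum_ad\lambda^a\wedge d\bl^a$. Hence
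\be
\Area=24(2\pi)^4\cdot2\pi|\lambda|^2\,\big(1+o(1)\big)=192\pi\gamma\,\big(1+o(1)\big)~.
\ee
Inserting this and \eqref{bnanom} in \eqref{linear} and taking $\epsilon\to0$, we find $\mu=1/(432\pi)$. This completes the derivation of \eqref{main}.

\subsection{A check: comparison with ${\cal N}=2$ theories}

Ref.\ \cite{TY} uses the prefactor $1/\pi^2$ in \eqref{conv}, so its K\"ahler form is $\omega^Z=\omega/16$. It finds
\be
\int_CI_6\supset-m\Big(\frac{c_2}{6}+\frac{p_1}{24}\Big)-m'\Big(\frac{c_2}{12}+\frac{p_1}{24}\Big)~,\qquad m=\frac1{2\pi}\int_C\omega^Z~,
\ee
where $c_2$ refers to $SU(2)_R$ and $m'$ is unconstrained. For the Cartan generator $I_3$ we have $c_2=-\frac14c_1(I_3)^2$. In the notation of \eqref{kappas}, this gives $\kappa_{33}=\frac m{12}+\frac{m'}{24}$ and $\kappa_0=m+m'$.

The two terms come from the two chiral invariants that also make up the ${\cal N}=2$ super-Weyl anomaly. The $U(1)$ R-charge $\hat r$ obeys ${\rm Tr}\,\hat r^3={\rm Tr}\,\hat r$ for all $a$ and $c$. Both invariants therefore contain the combination $\frac16c_1(\hat r)^2-\frac1{24}p_1$, so $\kappa_{\hat r\hat r}=\kappa_0/3$. With $R=\frac13(\hat r+4I_3)$ we obtain
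\be
9\kappa_{RR}-\kappa_0=\kappa_{\hat r\hat r}+16\kappa_{33}-\kappa_0=\tfrac23\,m~.
\ee
The unknown $m'$ cancels, and \eqref{main} gives $\Area=32\pi m=16\int_C\omega^Z$, as it should. This tests both constants independently of section \ref{constants}.

\section{Exact areas and volumes}
\label{exact}

\subsection{Lagrangian families}

Consider a gauge theory whose chiral multiplets take values in holomorphic line bundles $E_I$ over $C$. For flavor bundles of higher rank, the $E_I$ stand for the Chern roots. The superpotential couplings are holomorphic sections of the appropriate products of the $E_I$. The instanton factors $e^{2\pi i\tau}$ are nowhere vanishing sections of the products dictated by the Konishi anomaly.

Suppose that this family flows to a curve of SCFTs whose R-symmetry is visible in the Lagrangian. The vector multiplets are untwisted, so \eqref{index} gives
\be
\kappa_{RR}=\sum_I\dim{\bf r}_I\,(r_I-1)^2\deg E_I~,\qquad\kappa_0=\sum_I\dim{\bf r}_I\,\deg E_I~.
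\ee
This is the first form of \eqref{lagr}. The second follows from $a_{\rm trial}=\frac3{32}(3\,{\rm Tr}R^3-{\rm Tr}R)$.

If all the $r_I$ lie in $\frac1n\mathbb Z$, then
\be
\label{quant}
\Area(C)\in\frac{48\pi}{n^2}\,\mathbb Z~.
\ee
When such curves span $H_2({\cal M},\mathbb R)$, a multiple of $\omega$ is integral and ${\cal M}$ is K\"ahler-Hodge. For general R-charges, $\Area(C)/48\pi$ lies in the number field that they generate.

\subsection{Projective spaces}

Equation \eqref{bnanom} did not use weak coupling. Suppose that a superpotential $W=\Phi\sum_{a=0}^n\lambda^a{\cal O}_a$ flows to a smooth $\CP^n$ of fixed points, with no accidental mixing of the R-symmetry. Let $\Delta_\Phi$ be the infrared dimension of $\Phi$. The area of a line and the total volume are exactly
\be
\label{cpn}
\Area=192\pi\,(\Delta_\Phi-1)(2-\Delta_\Phi)~,\qquad
{\rm Vol}=\frac1{n!}\int\omega^n=\frac{\Area^{\,n}}{n!}~.
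\ee
In particular, this gives the size of the conformal manifolds of \cite{BN} to all orders. The area vanishes when either $\Phi$ or the ${\cal O}_a$, of dimension $3-\Delta_\Phi$, reach the unitarity bound.

\subsection{A positivity condition}

The Zamolodchikov metric is positive, so every curve of unitary SCFTs obeys
\be
9\kappa_{RR}\geq\kappa_0~,
\ee
with equality only if the curve is constant in ${\cal M}$. A constant curve can still carry a line bundle for a flavor symmetry $J$. In that case equality is the condition $9\,{\rm Tr}R^2J={\rm Tr}J$ of \cite{IW}. It also shows that \eqref{main} is unchanged when a family is twisted by a flavor symmetry.

\section{Conformal manifolds that are not K\"ahler-Hodge}
\label{example}

\subsection{The theories}

Take five SQCD sectors, labeled by $j=1,\dots,5$, with gauge groups $SU(N_j)$ and $F_j$ flavors,
\be
N_j=jN-\eta_j~,\qquad F_j=3N_j-j~,\qquad\eta=(0,0,1,1,1)~.
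\ee
The integer $N$ is large. In each sector we single out one flavor $Q_j,\tilde Q_j$ and call the others $Q_j',\tilde Q_j'$. We add two singlets $S_a$ and the superpotential
\be
W=\sum_{j=1}^5\sum_{a=1}^2y^a_j\,S_a\,\tilde Q_jQ_j~.
\ee

The condition $r(W)=2$ and the cancellation of anomalies leave one parameter $x$ in the R-charges,
\be
r(S_a)=2x~,\qquad r(Q_j)=1-x~,\qquad r(Q_j')=1-u_j~,\qquad u_j=\frac{N_j-x}{F_j-1}~.
\ee
Antiquarks have the same charges as quarks. Extremizing $a_{\rm trial}$ in $x$ gives
\be
\label{amax}
\sum_jL_j=2\big[1-9(1-2x)^2\big]~,\qquad L_j\equiv9N_j\,(u_j^2-x^2)~.
\ee

To solve this at large $N$, put $x=\frac13(1+\gamma)$, so that $\gamma$ is the anomalous dimension of $S_a$. The right side of \eqref{amax} is $8\gamma(1-\gamma)$. Define $t$ by $1-(3N-1)\gamma=3t\gamma$. Then
\be
\label{ux}
u_j-x=\frac{j-F_j\gamma}{3(F_j-1)}=\frac{\gamma\,(jt+\eta_j)}{F_j-1}~.
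\ee
For bounded $t$ we have $\gamma\simeq1/(3N)$ and $L_j=2\gamma(jt+\eta_j)(1+O(1/N))$. Equation \eqref{amax} becomes $15t+3=4+O(1/N)$. Its solution is the local maximum of $a_{\rm trial}$, and
\be
\label{weights}
L_j=\frac{2w_j}{3N}\big(1+O(1/N)\big)~,\qquad w=\tfrac1{15}\,(1,2,18,19,20)~.
\ee

\subsection{The conformal manifold}

At a fixed point the anomalous dimensions are $\frac32r-1$. Their perturbative expressions are
\be
\gamma_{Q_j'}\simeq-\frac{g_j^2N_j}{16\pi^2}~,\qquad
\gamma_{Q_j}-\gamma_{Q_j'}\simeq\frac{|y_j|^2}{16\pi^2}~,\qquad
\gamma_S\simeq\sum_j\frac{N_j\,y_jy_j^\dagger}{16\pi^2}~.
\ee
The first equation gives $g_j^2N_j/16\pi^2\simeq1/(6N)$, and the second gives $N_j|y_j|^2=O(1/N)$. Higher loops are therefore suppressed by $1/N$ in all three equations. This includes the second, because every diagram contributing to the difference contains $y_j$.

In terms of $v_j=(N_j/8\pi^2\gamma)^{1/2}y_j\in\mathbb C^2$, and using \eqref{ux}, the last two equations read
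\be
\label{moment}
|v_j|^2=jt+\eta_j~,\qquad\sum_jv_jv_j^\dagger=2\cdot{\bf 1}~,
\ee
up to $O(1/N)$. Taking the trace recovers $t=\frac1{15}$, so $|v_j|^2=w_j$. The theta angles can be removed by rotating the $Q_j'$. The remaining identifications form the group $U(2)\times U(1)^5$, and \eqref{moment} are its moment map equations.

The quotient is the space of five points $p_j=[v_j]\in\CP^1$ modulo $PGL(2,\mathbb C)$, where a set of points may coincide only if its total weight $\sum w_j$ is less than 2 \cite{KM}. Any set containing two of $p_3,p_4,p_5$ has weight at least $\frac{37}{15}$. Any other set has weight at most $\frac{23}{15}$. So $p_3,p_4,p_5$ are distinct and can be fixed at $0,1,\infty$, while $p_1$ and $p_2$ are unrestricted. We obtain
\be
{\cal M}=\CP^1\times\CP^1~.
\ee
The group $PGL(2,\mathbb C)$ acts freely, so the compact level set \eqref{moment} is regular. By the implicit function theorem it survives the $1/N$ corrections, and holomorphy identifies the corrected quotient with the same complex manifold \cite{GKSTW}.

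There are no other marginal directions. At weak coupling the candidates are the cubic operators and the gauge kinetic terms. Since $\gamma>0$ and $u_j>x$, the operators $S^3$ and those containing $Q'$ or $\tilde Q'$ have $r\neq2$. This leaves ten Yukawa couplings and five gauge couplings. They break thirteen generators of the symmetry that commutes with $\prod_jSU(F_j-1)^2$: eight acting on the $y_j$ and five on the theta angles. Two marginal operators remain, as expected.

The flavor symmetry is the same at every point, and the marginal operators are neutral under it. All sectors interact, so there is a single supercurrent multiplet. The ranks $N_j$ are distinct, so no permutation of sectors produces orbifold points.

\subsection{The two areas}

For $j=1,2$, let $C_j$ be the curve on which only $p_j$ varies, with $y_j^a$ as homogeneous coordinates. We take $Q_j$ in ${\cal O}(-1)$ and one of the $Q_j'$ in ${\cal O}(1)$. The superpotential is then globally defined and the instanton factors are constant. Thus $\kappa_{RR}=N_j(u_j^2-x^2)$ and $\kappa_0=0$, and \eqref{main} gives
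\be
\label{areas}
\Area(C_j)=48\pi L_j~,\qquad{\rm Vol}({\cal M})=(48\pi)^2L_1L_2~.
\ee

The differences $u_1-x$ and $u_2-x$ are both proportional to $N-(3N-1)x$. This factor cancels in the ratio,
\be
\label{ratio}
\frac{\Area(C_2)}{\Area(C_1)}=8\left(\frac{3N-2}{6N-3}\right)^2\frac{N+(3N-2)x}{N+(3N-3)x}~.
\ee
This is a nonconstant M\"obius function of $x$ with rational coefficients. In appendix \ref{appirr} we show that $x$ is irrational whenever $N\equiv4\pmod7$. For all sufficiently large such $N$, the ratio \eqref{ratio} is irrational. \emph{The Zamolodchikov metric of these smooth compact conformal manifolds is not Hodge in any normalization.}

\subsection{The supercharge bundle}

Combining \eqref{np} and \eqref{main}, the flux of the supercharge connection through a curve is, up to orientation,
\be
\label{flux}
\frac{\Area(C)}{2\pi\cdot768\,c}=\frac{9\kappa_{RR}-\kappa_0}{32\,c}~.
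\ee
In our examples $c\simeq\frac38\sum_jN_j^2\simeq\frac{165}8N^2$. By \eqref{weights}, the flux through $C_1$ is approximately $1/(14850\,N^3)$. It lies strictly between 0 and 1 for every large $N$, so no line bundle has this curvature.

The gap in the global argument of \cite{NP} is in the gluing. Conformal perturbation theory defines a connection in each patch. On an overlap, the identification of two families that preserves the connection is unique only up to a constant symmetry transformation. Around a triple overlap, the product of the identifications can therefore be a nontrivial R-rotation, which multiplies the supercharges by a phase.

These phases define a class in $H^2({\cal M},U(1))$ that twists ${\cal L}$. Its value on $C$ is $\exp(\pm2\pi i\,\cdot)$ of the flux \eqref{flux}. An ordinary line bundle exists over $C$ exactly when
\be
9\kappa_{RR}-\kappa_0\in32\,c\,\mathbb Z~.
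\ee
The tangent bundle is not affected, because marginal operators are R-neutral. Twists of finite order are familiar for the Bagger--Witten bundles of 2d SCFTs \cite{GS}. Here \eqref{ratio} shows that at least one of the two fluxes is irrational, so the twist has infinite order.

\appendix

\section{Simplifying the transition functionals}
\label{appscheme}

We show that D-term counterterms reduce the linear part of \eqref{trans} to \eqref{canon}.

Only terms of $X_{UV}$ with at most one differentiated coupling contribute at linear order. We integrate by parts and use the chirality of $\vp$, together with the Bianchi identity that expresses $\DD^a\sG_a$ through $\DD^2\sR-\bar\DD^2\bar\sR$. The term linear in $\vp$ becomes
\be
\label{firstvar}
\int{\cal E}\,\vp\,h'_{UV}\sW^2+\int E\,\vp\,\Big(\partial_\lambda K^{(1)}_{UV}\,\sG^a\sG_a+\partial_\lambda K^{(2)}_{UV}\,\sR\bar\sR+v_{UV}\,\DD^2\sR\Big)~.
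\ee
The real functions $K^{(1)}_{UV}$ and $K^{(2)}_{UV}$ are the coefficients of $\sG^a\sG_a$ and $\sR\bar\sR$ in $X_{UV}$. Terms with a differentiated coupling contribute only to the $(1,0)$-form $v_{UV}\,d\lambda$.

At constant $\lambda$, the functions $K^{(1)}_{UV}$, $K^{(2)}_{UV}$ and ${\rm Re}\,h_{UV}$ multiply three curvature-squared integrals. These are linearly independent on closed manifolds, since the Gauss--Bonnet combination is nonzero on $S^4$. The functions are therefore determined by $\Gamma_U-\Gamma_V$ and obey the cocycle condition on triple overlaps. The same is true of $v_{UV}\,d\lambda$, because the last term of \eqref{firstvar} is the only one that vanishes for constant $\vp$.

Using a partition of unity on $C$, write $K^{(i)}_{UV}=K^{(i)}_U-K^{(i)}_V$ and $v_{UV}=v_U-v_V$. Now subtract from $\Gamma_U$ the counterterm
\be
\int E\,\Big(K^{(1)}_U\,\sG^a\sG_a+K^{(2)}_U\,\sR\bar\sR-\big(v_U\,\DD^\alpha\lambda\,\DD_\alpha\sR+{\rm c.c.}\big)\Big)~.
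\ee
This removes the second integral in \eqref{firstvar} and, by reality, its conjugate.

\section{Irrationality of the R-charges}
\label{appirr}

Let $N\equiv4\pmod7$. Modulo 7,
\be
(N_j)\equiv(4,1,4,1,5)~,\qquad(F_j-1)\equiv(3,0,1,5,2)~.
\ee
Use $Y=u_2$ as the unknown, so that $x=N_2-(F_2-1)Y$. Equation \eqref{amax} is then a quadratic equation for $Y$ whose coefficients have denominators prime to 7.

Reducing the coefficients modulo 7 sets $x\equiv1$ and $(u_1,u_3,u_4,u_5)\equiv(1,3,0,2)$. The equation becomes
\be
9\big[(Y^2-1)+4\cdot0+4\cdot8+1\cdot(-1)+5\cdot3\big]\equiv-16~,
\ee
that is, $2Y^2\equiv6$. The leading coefficient is a unit, so any rational root has denominator prime to 7 and satisfies $Y^2\equiv3\pmod7$. The nonzero squares modulo 7 are 1, 2 and 4. Hence $Y$ is irrational, and so is $x$.

\begin{thebibliography}{99}

\bibitem{NP} V.~Niarchos and K.~Papadodimas, ``On the K\"ahler-Hodge structure of superconformal manifolds,'' arXiv:2112.11425.

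\bibitem{TY} Y.~Tachikawa and K.~Yonekura, ``Anomalies involving the space of couplings and the Zamolodchikov metric,'' arXiv:1710.03934.

\bibitem{STY} N.~Seiberg, Y.~Tachikawa and K.~Yonekura, ``Anomalies of duality groups and extended conformal manifolds,'' arXiv:1803.07366.

\bibitem{GHKSST} J.~Gomis, P.-S.~Hsin, Z.~Komargodski, A.~Schwimmer, N.~Seiberg and S.~Theisen, ``Anomalies, conformal manifolds, and spheres,'' arXiv:1509.08511.

\bibitem{GGK} E.~Gerchkovitz, J.~Gomis and Z.~Komargodski, ``Sphere partition functions and the Zamolodchikov metric,'' arXiv:1405.7271.

\bibitem{AK} R.~Auzzi and B.~Keren-Zur, ``Superspace formulation of the local RG equation,'' arXiv:1502.05962.

\bibitem{Kuz} S.~M.~Kuzenko, ``Non-compact duality, super-Weyl invariance and effective actions,'' arXiv:2006.00966.

\bibitem{IW} K.~Intriligator and B.~Wecht, ``The exact superconformal R-symmetry maximizes $a$,'' hep-th/0304128.

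\bibitem{Kut} D.~Kutasov, ``New results on the `$a$-theorem' in four dimensional supersymmetric field theory,'' hep-th/0312098.

\bibitem{BN} M.~Buican and T.~Nishinaka, ``Compact conformal manifolds,'' arXiv:1410.3006.

\bibitem{CY} C.-M.~Chang and X.~Yin, ``Families of conformal fixed points of ${\cal N}=2$ Chern-Simons-matter theories,'' arXiv:1002.0568.

\bibitem{BK} I.~L.~Buchbinder and S.~M.~Kuzenko, \emph{Ideas and Methods of Supersymmetry and Supergravity}, IOP (1998), chapters 5 and 6.

\bibitem{Brandt} F.~Brandt, ``Local BRST cohomology in minimal $D=4$, $N=1$ supergravity,'' hep-th/9609192.

\bibitem{CFLS} C.~C\'ordova, D.~S.~Freed, H.~T.~Lam and N.~Seiberg, ``Anomalies in the space of coupling constants and their dynamical applications I,'' arXiv:1905.09315.

\bibitem{GKSTW} D.~Green, Z.~Komargodski, N.~Seiberg, Y.~Tachikawa and B.~Wecht, ``Exactly marginal deformations and global symmetries,'' arXiv:1005.3546.

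\bibitem{KM} M.~Kapovich and J.~J.~Millson, ``The symplectic geometry of polygons in Euclidean space,'' J.\ Diff.\ Geom.\ {\bf 44} (1996) 479.

\bibitem{GS} W.~Gu and E.~Sharpe, ``Bagger-Witten line bundles on moduli spaces of elliptic curves,'' arXiv:1606.07078.

\end{thebibliography}

\end{document}
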